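\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ev}{\operatorname{ev}}

\title{Cup-length estimate for Lagrangian intersections by cutting and pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liu's theorem that a closed rational Lagrangian submanifold $L$ meets its Hamiltonian image in at least $\cl(L)$ points, transversally or not, if the Hofer norm is below the rationality constant. The intersection points are counted on one disc of finite length, by a cut-and-paste inequality and the pigeonhole principle. No Morse or Floer homology and no limiting trajectories are needed.
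\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $(M,\omega)$ is a closed symplectic manifold and $L\subset M$ is a closed Lagrangian submanifold, of dimension $n$. To a smooth function $H:[0,1]\times M\to\R$ we attach the vector field $X_t$ with $\omega(\cdot,X_t)=dH_t$, its flow $\varphi^t$, and the Hamiltonian diffeomorphism $\varphi=\varphi^1$. The degenerate form of Arnold's conjecture asks whether $\sharp(L\cap\varphi(L))$ is at least the cup-length
\[
\cl(L)=1+\max\{k\mid \alpha_1\cup\dots\cup\alpha_k\neq0\ \text{for some}\ \alpha_j\in H^{>0}(L)\}.
\]
All homology and cohomology groups have coefficients in $\Z_2$.

Some hypothesis is needed. A small circle in a surface can be moved off itself, and the bound fails even for the Clifford torus in $\C P^2$ \cite{Go2}. Floer \cite{F} and Hofer \cite{H} proved the bound for weakly exact $L$, that is, when $\omega$ vanishes on $\pi_2(M,L)$. Alternatively one can restrict the Hofer norm $d(\varphi,id_M)$, which is the infimum of
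\[
\|H\|=\int_0^1\bigl(\max_M H_t-\min_M H_t\bigr)\,dt
\]
over all $H$ generating $\varphi$. Call $L$ \emph{rational} if $\omega(\pi_2(M,L))=\sigma(L)\Z$ with $\sigma(L)>0$. For $d(\varphi,id_M)<\sigma(L)$, Chekanov \cite{Ch} bounded the number of intersection points by the sum of the Betti numbers in the transversal case. Liu \cite{L} treated the general case, and our purpose is to give a simpler proof of that result.

\begin{main}[Liu]
Let $L$ be a closed rational Lagrangian submanifold of a closed symplectic manifold $M$. Every Hamiltonian diffeomorphism $\varphi$ with $d(\varphi,id_M)<\sigma(L)$ satisfies
\[
\sharp(L\cap\varphi(L))\ge\cl(L).
\]
\end{main}

Liu's proof adapts Schwarz's work on fixed points \cite{S}. The closest later proof is that of Albers and Hein \cite{AH}; see also \cite{AM}. Both realize the cup product in Morse cohomology and constrain perturbed holomorphic strips by stable manifolds. They then let the length of the perturbation tend to infinity, extract Floer trajectories, and compare the actions of their asymptotic chords on a covering space. In the weakly exact case, Hofer \cite{H} and Hirschi and Porcelli \cite{HP} instead apply Lusternik--Schnirelmann theory to the limiting space of all trajectories. A sharper estimate, in terms of the spectral norm, is proved in \cite{AAC} for semipositive $M$ using Hamiltonian Floer cohomology. For cotangent bundles there are also proofs by spectral invariants \cite{Go1} and by sheaves \cite{AI}.

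We never pass to infinite length. The main point is Lemma \ref{cut}: \emph{the energy of a solution between two slices is at most a constant times the distance between those slices.} To prove it, we cut out the part between the slices and paste the two remaining pieces together. If there are at most $k$ intersection points, the pigeonhole principle then forces every long solution to send one of $k$ prescribed boundary points close to an intersection point. Hence $k$ open sets cover the moduli space, and the product of $k$ classes vanishes on it. This takes the place of the Morse complexes, the limiting trajectories, their asymptotic analysis and the action covering. From the theory of holomorphic curves we quote only the elliptic estimates and the Fredholm property with its index formula, stated as (A) and (B) in \S2.

The other ingredients are known, and we include their proofs. The equation and its energy bound come from \cite{G,H,Oh}, and the equally spaced marked points from \cite{S,L}. The gradient bound combines the usual rescaling with the classical length--area argument. The cobordism of \S3 is a form of Hofer's degree argument \cite{H}, with a finite-dimensional perturbation as in \cite{HP}.

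\section{Perturbed holomorphic discs with boundary conditions}

Passing to a component of $L$ with the largest cup-length, and to the component of $M$ containing it, we assume that $L$ and $M$ are connected. The case $n=0$ is trivial, so let $n\ge1$. Put $\sigma=\sigma(L)$. Every piecewise smooth disc with boundary on $L$ has symplectic area in $\sigma\Z$. So does every sphere, since it can be moved to pass through a point of $L$.

Fix $H$ generating $\varphi$ with $\|H\|<\sigma$, and extend it to $\R\times M$ with compact support. Fix also an $\omega$-compatible almost complex structure $J$, and measure lengths in the metric $\omega(\cdot,J\cdot)$. For smooth paths $\gamma,\gamma':[0,1]\to M$, let $\ell(\gamma)$ be the length, let $d_\infty(\gamma,\gamma')$ be the uniform distance, and put
\[
e(\gamma)=\int_0^1|\dot\gamma-X_t(\gamma)|^2\,dt .
\]
The set $P=L\cap\varphi^{-1}(L)$ is in bijection with $L\cap\varphi(L)$. A \emph{chord} is a path $t\mapsto\varphi^t(p)$ with $p\in P$.

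\begin{lemma}\label{near}
For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that every path $\gamma$ with ends on $L$ and $e(\gamma)\le\delta(\varepsilon)$ is within uniform distance $\varepsilon$ of a chord.
\end{lemma}

\begin{proof}
Suppose that the paths $\gamma_\nu$ have ends on $L$ and $e(\gamma_\nu)\to0$. The paths $(\varphi^t)^{-1}(\gamma_\nu(t))$ join $L$ to $\varphi^{-1}(L)$. Their velocities are $(d\varphi^t)^{-1}(\dot\gamma_\nu-X_t)$, so their lengths tend to zero. A subsequence therefore converges uniformly to a point of $P$, and the corresponding $\gamma_\nu$ converge uniformly to a chord.
\end{proof}

\begin{lemma}\label{thin}
There is $c>0$ such that any two paths $\gamma,\gamma'$ with $d_\infty(\gamma,\gamma')$ sufficiently small are joined by a homotopy $v:[0,1]^2\to M$ with
\[
\Bigl|\int v^*\omega\Bigr|\le c\,d_\infty(\gamma,\gamma')\,\bigl(\ell(\gamma)+\ell(\gamma')\bigr).
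\]
If both paths are closed, or both have ends on $L$, the same holds along the homotopy.
\end{lemma}

\begin{proof}
Take an auxiliary metric for which $L$ is totally geodesic, and let $v(\cdot,t)$ be its short geodesic from $\gamma(t)$ to $\gamma'(t)$. The two partial derivatives of $v$ are bounded by constant multiples of $d_\infty(\gamma,\gamma')$ and of $|\dot\gamma|+|\dot\gamma'|$.
\end{proof}

We now define the moduli space. Write $z=(s,t)$ for points of $\C$. Fix a compact convex domain $D_0\subset\R\times[0,1]$ with smooth boundary which contains $[-1,1]\times[0,1]$. For $T>0$, cut $D_0$ along $s=0$ and insert the rectangle $[0,T]\times[0,1]$. Call the resulting disc $D_T$. Fix a smooth nondecreasing function $\beta$ with $\beta(s)=0$ for $s\le-1$ and $\beta(s)=1$ for $s\ge0$, and put $\beta_T(s)=\beta(s)\beta(T-s)$.

Let $\M_T$ be the set of pairs $(\lambda,u)$, where $\lambda\in[0,1]$ and $u:(D_T,\partial D_T)\to(M,L)$ is a smooth map which is homotopic to a constant as a map of pairs and solves
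\begin{equation}\label{eq}
\partial_su+J\bigl(\partial_tu-\lambda\beta_T(s)X_t(u)\bigr)=0 .
\end{equation}
In particular $\int u^*\omega=0$. From $J\partial_su=\partial_tu-\lambda\beta_TX_t$ we get
\begin{equation}\label{density}
|\partial_su|^2=\omega(\partial_su,\partial_tu)-\lambda\beta_T(s)\,\partial_s\bigl(H_t(u)\bigr).
\end{equation}

\begin{lemma}\label{energy}
Every $(\lambda,u)\in\M_T$ satisfies $\int_{D_T}|\partial_su|^2\le\lambda\|H\|$. In particular $u$ is constant if $\lambda=0$.
\end{lemma}

\begin{proof}
Put $h(s)=\int_0^1H_t(u(s,t))\,dt$ for $-1\le s\le T+1$. Integrating \eqref{density} by parts gives
\[
\int_{D_T}|\partial_su|^2=\lambda\int_{-1}^{T+1}\beta_T'\,h\,ds\le\lambda(\max h-\min h)\le\lambda\|H\|,
\]
because $\beta_T$ increases from $0$ to $1$ and then decreases to $0$.
\end{proof}

We use two standard facts about the equation
\begin{equation}\label{general}
\partial_su+J\partial_tu=Y(z,u),\qquad u:(\Sigma,\partial\Sigma)\to(M,L).
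\end{equation}
Here $\Sigma\subset\C$ is a closed domain with smooth, possibly empty, boundary, and $Y$ is a vector field on $M$ depending smoothly on $z\in\C$. Fix an exponent $q>2$.

\smallskip\noindent
\textbf{(A)} \emph{Solutions of class $W^{1,q}$ are smooth. Suppose that $(\Sigma_\nu,Y_\nu)\to(\Sigma,Y)$ in $C^\infty_{loc}$ and that $u_\nu$ are solutions for $(\Sigma_\nu,Y_\nu)$ with $|du_\nu|$ uniformly bounded. Then a subsequence converges in $C^\infty_{loc}$, up to the boundary, to a solution for $(\Sigma,Y)$.}

\smallskip\noindent
Convergence of domains means that on compact sets $\Sigma_\nu$ is identified with $\Sigma$ by diffeomorphisms tending to the identity. Fact (A) is \cite[Theorems B.4.1 and B.4.2]{MS} applied to the graph of $u$. The graph has totally real boundary condition $\partial\Sigma\times L$, and it is holomorphic for the structure on $\C\times M$ which equals $J$ on $TM$ and sends $\partial_s$ to $\partial_t-JY$.

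\smallskip\noindent
\textbf{(B)} \emph{If $\Sigma$ is a compact disc, the $W^{1,q}$-maps $(\Sigma,\partial\Sigma)\to(M,L)$ homotopic to a constant form a Banach manifold $\B$. The difference of the two sides of \eqref{general} is a smooth section of the bundle over $\B$ with fibres $L^q(\Sigma,u^*TM)$. Its linearization at any zero is Fredholm of index $n$.}

\smallskip\noindent
See \cite[\S3.1 and Theorem C.1.10]{MS}. The Maslov index is zero on $\B$.

\begin{lemma}\label{gradient}
There is a constant $C$, independent of $T$, such that $|du|\le C$ for all $(\lambda,u)\in\M_T$. Consequently each $\M_T$ is compact in $[0,1]\times\B$.
\end{lemma}

\begin{proof}
Otherwise there are $(\lambda_\nu,u_\nu)\in\M_{T_\nu}$ with $c_\nu=\max|du_\nu|=|du_\nu(z_\nu)|\to\infty$. The maps $w_\nu(z)=u_\nu(z_\nu+z/c_\nu)$ satisfy $|dw_\nu|\le1=|dw_\nu(0)|$, and they solve \eqref{general} with $Y_\nu\to0$. Each $\partial D_T$ consists of two segments and translates of two fixed arcs. Hence, along a subsequence, the domains of the $w_\nu$ converge to a plane or a closed half-plane $\Sigma$. By (A), a further subsequence converges to a nonconstant $J$-holomorphic map $w:(\Sigma,\partial\Sigma)\to(M,L)$. By Lemma \ref{energy} its area $A=\int|\partial_sw|^2$ lies in $(0,\|H\|]\subset(0,\sigma)$.

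Take polar coordinates on $\Sigma$, centred on $\partial\Sigma$ if this is nonempty. Let $\ell_r$ be the length of the restriction of $w$ to the circle or semicircle of radius $r$. By Cauchy--Schwarz, $\int_0^\infty\ell_r^2\,dr/r\le2\pi A$, so $\ell_r\to0$ along some sequence $r\to\infty$. Lemma \ref{thin} contracts these short curves to their initial points by homotopies of area at most $c\,\ell_r^2$. Attaching these homotopies to the part of $w$ inside radius $r$ gives spheres, or discs with boundary on $L$, whose areas tend to $A$. Thus $A\in\sigma\Z$, a contradiction. Compactness now follows from (A).
\end{proof}

\section{A cobordism and the cup product}

In this section $T$ is fixed, and we identify $L$ with the set of constant maps in $\B$.

\begin{theorem}\label{cobordism}
Every open neighbourhood $\mathcal O$ of $\M_T$ in $[0,1]\times\B$ contains a compact $(n+1)$-manifold $W$ with $\partial W=W_0\sqcup W_1$, where $W_0=\{0\}\times L$ and $W_1\subset\{1\}\times\B$.
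\end{theorem}

\begin{proof}
Let $G$ be a finite-dimensional space of $z$-dependent vector fields $Y$ as in \eqref{general}. On $[0,1]\times\B\times G$ consider the section
\[
F(\lambda,u,Y)=\partial_su+J\bigl(\partial_tu-\lambda\beta_TX_t(u)\bigr)-\lambda Y(z,u).
\]
We first choose $G$ so that the linearization of $F$ in $(u,Y)$ is onto at every point $(\lambda,u,0)$ with $(\lambda,u)\in\M_T$.

If $\lambda=0$, then $u$ is constant, and the linearization in $u$ is the standard Cauchy--Riemann operator on maps $(D_T,\partial D_T)\to(\C^n,\R^n)$. An element of its kernel has harmonic imaginary part vanishing on the boundary, so it is a real constant. The kernel thus has dimension $n$, and the operator is onto by (B). If $\lambda>0$, the image of the linearization in $u$ has a complement spanned by finitely many smooth sections of $u^*TM$. Each of them has the form $Y(z,u(z))$, because the graph of $u$ is embedded. Surjectivity persists at nearby points and when $G$ is enlarged. Since $\M_T$ is compact, a single $G$ suffices.

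Near $\M_T\times\{0\}$ the zero set of $F$ is therefore a manifold $N$ of dimension $n+1+\dim G$, with boundary at $\lambda\in\{0,1\}$. Let $K\subset\mathcal O\times G$ be a compact neighbourhood of $\M_T\times\{0\}$ in $N$. The projection $\pi:N\to G$ vanishes only on $\M_T\times\{0\}$, so it is bounded away from zero on the frontier of $K$ in $N$. By Sard's theorem there are arbitrarily small regular values $Y$ of both $\pi$ and $\pi|_{\partial N}$. For such $Y$, the set $W=K\cap\pi^{-1}(Y)$ is compact and open in $\pi^{-1}(Y)$. It is thus a compact $(n+1)$-manifold with boundary $W\cap\partial N$, and we regard it as a subset of $\mathcal O$. At $\lambda=0$ the equation does not involve $Y$, and its solutions are the constants. So $W_0=\{0\}\times L$ when $Y$ is small.
\end{proof}

\begin{corollary}\label{avoid}
Let $k=\cl(L)-1$, let $z_1,\dots,z_k\in\partial D_T$, and let $U\subset L$ be a finite union of disjoint open balls. Then some $(1,u)\in\M_T$ satisfies $u(z_j)\notin U$ for all $j$.
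\end{corollary}

\begin{proof}
Choose homogeneous classes $\alpha_1,\dots,\alpha_k$ of positive degree with nonzero product. By Poincar\'e duality and the maximality of $k$, the product has degree $n$, so it takes the value $1$ on $[L]$. Define $\ev_j:[0,1]\times\B\to L$ by $\ev_j(\lambda,u)=u(z_j)$. If the corollary fails, then
\[
\mathcal O=\{\lambda<1\}\cup\ev_1^{-1}(U)\cup\dots\cup\ev_k^{-1}(U)
\]
is an open neighbourhood of $\M_T$. Take $W\subset\mathcal O$ as in Theorem \ref{cobordism}, and put
\[
\alpha=\ev_1^*\alpha_1\cup\dots\cup\ev_k^*\alpha_k\in H^n(W).
\]
On $W_0=L$ every $\ev_j$ is the identity, so $\langle\alpha,[W_0]\rangle=1$. On the other hand, the open sets $V_j=W_1\cap\ev_j^{-1}(U)$ cover $W_1$. Since $\alpha_j|_U=0$, the class $\ev_j^*\alpha_j|_{W_1}$ comes from $H^*(W_1,V_j)$. Hence $\alpha|_{W_1}$ comes from $H^n(W_1,\bigcup_jV_j)=0$. This is impossible, because $[W_0]=[W_1]$ in $H_n(W)$.
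\end{proof}

\section{The proof of the main result}

For $(1,u)\in\M_T$ and $0\le s\le T$, the \emph{slice} $\gamma_s=u(s,\cdot)$ is a path with ends on $L$. By \eqref{eq} and Lemma \ref{energy},
\begin{equation}\label{slices}
e(\gamma_s)=\int_0^1|\partial_su(s,t)|^2\,dt,\qquad\int_0^Te(\gamma_s)\,ds\le\|H\|<\sigma .
\end{equation}

\begin{lemma}\label{cut}
There is a constant $C_1>0$, independent of $T$, such that for all $(1,u)\in\M_T$ and $0\le a<b\le T$,
\[
\int_a^be(\gamma_s)\,ds\le C_1\,d_\infty(\gamma_a,\gamma_b).
\]
\end{lemma}

\begin{proof}
Denote the left side by $E$ and put $\varepsilon=d_\infty(\gamma_a,\gamma_b)$. All implied constants below are independent of $T,u,a,b$. Since $E\le\|H\|$, it is enough to treat small $\varepsilon$. Integrating \eqref{density} over $Q=[a,b]\times[0,1]$ gives
\[
E=\int_Qu^*\omega-\int_0^1\bigl(H_t(\gamma_b(t))-H_t(\gamma_a(t))\bigr)\,dt=\int_Qu^*\omega+O(\varepsilon).
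\]
The slices have length at most $C$ by Lemma \ref{gradient}. So Lemma \ref{thin} joins $\gamma_a$ to $\gamma_b$ by a homotopy of area $O(\varepsilon)$, through paths with ends on $L$. Replace $u|_Q$ by this homotopy, and keep $u$ on the rest of $D_T$. The result is a disc with boundary on $L$. Since $u$ has total area zero, the new disc has area $-E+O(\varepsilon)$.

Therefore $E=m\sigma+O(\varepsilon)$ for an integer $m$. For small $\varepsilon$, the inequality $E\le\|H\|<\sigma$ forces $m\le0$, and so $E\le C_1\varepsilon$.
\end{proof}

\begin{proposition}\label{pigeon}
Suppose that $\sharp P\le k$, and let $U$ be a neighbourhood of $P$ in $L$. Then there is $R>1$ such that every $(1,u)\in\M_{(k+1)R}$ sends at least one of the points $(R,0),(2R,0),\dots,(kR,0)$ into $U$.
\end{proposition}

\begin{proof}
Choose $\rho\in(0,1)$ so that $U$ contains all points of $L$ within distance $(C+1)\rho$ of $P$. With $\delta(\cdot)$ as in Lemma \ref{near}, put $\varepsilon=\rho\,\delta(\rho)/(2C_1)$, and choose $R>1$ with $\|H\|\le(R-1)\delta(\varepsilon)$.

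Let $(1,u)\in\M_{(k+1)R}$. By \eqref{slices}, each of the $k+1$ intervals $[jR+1,(j+1)R]$, $0\le j\le k$, contains a point $r_j$ with $e(\gamma_{r_j})\le\delta(\varepsilon)$. By Lemma \ref{near}, each $\gamma_{r_j}$ is within $\varepsilon$ of a chord. There are at most $k$ chords, so $d_\infty(\gamma_{r_i},\gamma_{r_j})\le2\varepsilon$ for some $0\le i<j\le k$. Since $[jR,jR+\rho]\subset[r_i,r_j]$, Lemma \ref{cut} gives
\[
\int_{jR}^{jR+\rho}e(\gamma_s)\,ds\le2C_1\varepsilon=\rho\,\delta(\rho).
\]
Thus $e(\gamma_s)\le\delta(\rho)$ for some $s\in[jR,jR+\rho]$. By Lemma \ref{near} again, $u(s,0)$ is within $\rho$ of $P$. By Lemma \ref{gradient}, $u(jR,0)$ is within $C\rho$ of $u(s,0)$. Hence $u(jR,0)\in U$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Put $k=\cl(L)-1$ and suppose that $\sharp P\le k$. Let $U$ be a union of disjoint open balls in $L$ around the points of $P$, and take $R$ from Proposition \ref{pigeon}. Corollary \ref{avoid}, with $T=(k+1)R$ and $z_j=(jR,0)$, gives a solution sending no $z_j$ into $U$. This contradicts the proposition. Hence $\sharp(L\cap\varphi(L))=\sharp P\ge\cl(L)$.
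\end{proof}

\begin{remark}
We used only the inclusion $\omega(\pi_2(M,L))\subset\sigma\Z$. For weakly exact $L$ this holds with any $\sigma>\|H\|$, so the same proof gives the theorem of Floer and Hofer.
\end{remark}

\begin{remark}
Proposition \ref{pigeon} produces an open cover, so it also gives estimates of category type, in the spirit of Rudyak and Oprea \cite{RO}. For example, if $L$ is aspherical, then $\sharp(L\cap\varphi(L))\ge n+1$ under the hypotheses of the Theorem.

Indeed, suppose that $k=\sharp P$ is finite. Take $U$ and $z_j$ as in the last proof, and then $W$ and $V_j$ as in the proof of Corollary \ref{avoid}. Sliding the points $z_j$ along $\partial D_T$ shows that the maps $\ev_j$ are homotopic. So $f=\ev_1|_{W_1}$ satisfies $f_*[W_1]=[L]$ and is null-homotopic on each $V_j$. The pull-back of the universal cover of $L$ is then trivial over each of these $k$ open sets. By Milnor's construction, its classifying map $f$ factors up to homotopy through the quotient by $\pi_1(L)$ of the $k$-fold join of $\pi_1(L)$. This complex has dimension $k-1$, so $k-1\ge n$.
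\end{remark}

\end{document}
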